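# Quillen's conjecture holds for $GL_4(\mathbb Z[1/2])$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the mod 2 cohomology rings of $GL_4(\mathbb Z[1/2])$ and $SL_4(\mathbb Z[1/2])$. This proves Quillen's 1971 freeness conjecture for $\mathbb Z[1/2]$ in rank 4. It was previously known only in ranks at most 3. The proof uses no machine computation.

## 1. Introduction

Write $A=\mathbb Z[1/2]$ and $k=\mathbb F_2$. Coefficients are in $k$ unless stated otherwise.

Quillen [Q1, Conjecture 14.7] conjectured that the mod $\ell$ cohomology of $GL_n$ of a ring of $S$-integers containing $1/\ell$ and $\zeta_\ell$ is free over the polynomial ring on the Chern classes. In the basic case, this says that $H^*(GL_n(A))$ is free over $k[c_1,\dots,c_n]$. Here $c_i=w_i^2$, where the $w_i$ are the Stiefel–Whitney classes.

The best previous results for $A$ are as follows (see [RW] and the introduction of [H2]).

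- The conjecture is true for $n=2$ (Mitchell [Mi], 1992) and $n=3$ (Henn [H1], 1999).
- It is false for $n=32$ (Dwyer [D]). Henn and Lannes have announced that it is false for $n\ge14$.

For other rings there are rank 2 results of Anton [An] and Weiss [W], and a partial rank 3 result of Henn [H2]. To my knowledge, all ranks $4\le n\le13$ were open for $A$. We settle the first of them. The classes $e_{2i-1}$, of degree $2i-1$, are defined in §2.

**Theorem A.** *There are ring isomorphisms*
$$H^*(GL_4(A))\cong k[w_1,w_2,w_3,w_4]\otimes\Lambda(e_1,e_3,e_5,e_7),$$
$$H^*(SL_4(A))\cong k[w_2,w_3,w_4]\otimes\Lambda(e_3,e_5,e_7).$$
*The first ring is detected on the diagonal matrices. In particular, Quillen's conjecture holds for $GL_4(\mathbb Z[1/2])$.*

In rank 5 we obtain only a partial result.

**Theorem B.** *The square-free monomials in $e_3,e_5,e_7,e_9$ freely generate a $k[w_2,\dots,w_5]$-submodule of $H^*(SL_5(A))$ that contains every class of degree at least 15.*

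**Method.** Berkove and Rahm [BR] study $SL_2$ of imaginary quadratic integers through the *non-central torsion subcomplex*. This consists of the cells fixed by non-central 2-torsion, and it is the torsion subcomplex of the central quotient. They split their computation into a part carried by this subcomplex and a relative part.

We apply that idea in rank 4. Henn's rank 3 proof also uses the singular locus, and computes the relative part from a few hundred cells. We avoid such a computation in three steps.

1. The conjectured cohomology splits off at the cochain level, in every rank (§6).
2. For the central quotient, the complementary summand consists of *norm classes*, which vanish on the torsion subcomplex (§7).
3. The torsion subcomplex carries all homology in degrees at most 5, and a dual statement holds in degrees at least 7 (§§3–5). An Euler characteristic argument excludes degree 6 (§8).

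## 2. Notation and quoted results

Fix $n\ge2$. Let $\Gamma\subset GL_n(A)$ and $G\subset GL_n(\mathbb R)$ be the subgroups of determinant $\pm1$. Put $K=O(n)$ and $\Phi=GL_n(\mathbb F_3)$. A bar over a group denotes its quotient by $\{\pm1\}$.

A *lattice* is a finitely generated subgroup $L\subset A^n$ with $AL=A^n$. The simplices of the building $\mathcal B$ of $SL_n(\mathbb Q_2)$ are the chains of lattices stable under multiplication by $2^{\pm1}$. Those containing $L$ correspond to flags in $L/2L$. A chamber is a strict fundamental domain for $\Gamma$, and the stabilizer $\Gamma_c$ of a simplex $c$ preserves each lattice of $c$.

**(F1) Duality** [BS2]. The group $\bar\Gamma$ is of type $FP_\infty$. The groups $H^q_c(\mathcal B)$ vanish for $q\ne n-1$. The cohomology $H^*(\bar\Gamma;k\bar\Gamma)$ is concentrated in degree $\nu=\binom n2+n-1$, where it equals
$$D=\mathrm{St}\otimes H^{n-1}_c(\mathcal B).$$
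Here $\mathrm{St}$ is the mod 2 Steinberg module of $\mathbb Q^n$. Thus $\nu=9$ for $n=4$ and $\nu=14$ for $n=5$.

Fix a finite-dimensional $\bar\Gamma$-CW complex $X$ with finite stabilizers such that $X^H$ is contractible for every finite $H$ [B1, VIII.11]. Its cells with stabilizer of even order form the non-central torsion subcomplex of $\Gamma$.

**(F2) The classes $e_{2i-1}$.** The diagonal subgroup of $\Phi$ has cohomology $k[u_1,\dots,u_n]$. Quillen [Q2] constructs classes in $H^{2i-1}(\Phi)$ that restrict to $\sum_a u_a\,s_{i-1}(u_b^2:b\ne a)$, where $s_r$ is the $r$th elementary symmetric function.

The diagonal subgroup of $GL_n(A)$ has cohomology $k[x_1,\dots,x_n]\otimes\Lambda(y_1,\dots,y_n)$. Here $x_a$ and $y_a$ record the sign and the 2-adic valuation of the $a$th entry. Reduction mod 3 sends $u_a$ to $x_a+y_a$. Pull back Quillen's classes and subtract polynomials in the $w_i$. This gives classes $e_{2i-1}\in H^{2i-1}(GL_n(A))$ restricting to
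$$\sum_a y_a\,s_{i-1}(x_b^2:b\ne a).$$
The class $e_1$ is the valuation of the determinant, mod 2.

The coefficient matrix of these linear forms in the $y_a$ has determinant $\prod_{a<b}(x_a+x_b)^2\neq0$. So the square-free monomials in $e_1,\dots,e_{2n-1}$ are linearly independent over $k[x_1,\dots,x_n]$ on the diagonal. Passing to the diagonal subgroup of $\Gamma$ imposes only the relation $e_1=0$. The square-free monomials in $e_3,\dots,e_{2n-1}$ therefore remain independent there.

**(F3) Lower ranks.** By [Mi], [H1] and [W, Theorem 1] (restated in [H2, §3]), respectively,
$$H^*(SL_2(A))=k[w_2]\otimes\Lambda(3),\qquad H^*(SL_3(A))=k[w_2,w_3]\otimes\Lambda(3,5),$$
$$H^*(GL_2(A[i]))=k[c_1,c_2]\otimes\Lambda(1,1,3,3).$$
The numbers are the degrees of the exterior generators.

**(F4) The étale model** ([F, Chapters 8 and 12], [DF]). Let $\mathbf G\subset GL_n$ be the $A$-group scheme defined by $\det^2=1$, and let $\bar{\mathbf G}=\mathbf G/\mu_2$. Embed the Witt ring $W(\bar{\mathbb F}_3)$ in $\mathbb C$.

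Base change identifies the 2-completed étale homotopy types of $B\bar{\mathbf G}$ over $\bar{\mathbb F}_3$, $W(\bar{\mathbb F}_3)$ and $\mathbb C$. Friedlander proves this for split reductive groups, and the statement extends from the identity component. Since $\bar\Gamma\subset\bar{\mathbf G}(W(\bar{\mathbb F}_3))$, we obtain a map to a homotopy pullback
$$B\bar\Gamma\longrightarrow\mathcal X:=B\bar\Phi\times^h_{B\bar{\mathbf G}(\mathbb C)^\wedge_2}B\bar K .$$

The construction is natural in the group scheme. Hence the fibre $F$ of $\mathcal X\to B\bar K$ is also the fibre of $BSL_n(\mathbb F_3)\to BSL_n(\mathbb C)^\wedge_2$. Friedlander's Lang fibre square gives
$$H^*(F)\cong H^*(SU(n))=\Lambda(3,5,\dots,2n-1).$$
The pullback of $\mathcal X$ to $BK$ is the corresponding model for $\Gamma$. It maps to $B\Phi\times BK$, so the classes $e_{2i-1}$ are defined on it.

## 3. Norm classes

We work in the derived category of $k\bar\Gamma$-modules. A complex is *perfect* if it is isomorphic to a bounded complex of finitely generated projectives.

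A class $x\in H^j(\bar\Gamma)=\mathrm{Hom}(k,k[j])$ is a *norm class* if it factors through a perfect complex.

A nonnegatively graded chain complex is *singular* if its terms are permutation modules whose point stabilizers are finite of even order. The chain complex of the torsion subcomplex is an example.

**Lemma 3.1.** *A morphism from a singular complex $Q$ to a perfect complex $P$ induces zero on $H_*(\bar\Gamma;-)$.*

*Proof.* Take $P$ bounded with projective terms. For finite $H$ we have $\mathrm{Ext}^{>0}(k[\bar\Gamma/H],P_i)=H^{>0}(H;P_i)=0$. So the morphism is represented by a chain map.

A basis element with stabilizer $H$ maps into $P_i^H=(\sum_{h\in H}h)P_i$. This subspace dies in the coinvariants because $|H|$ is even. The map on group homology factors through the map $Q_{\bar\Gamma}\to P_{\bar\Gamma}$, which is therefore zero. ∎

**Lemma 3.2.** *A norm class $x$ of degree $j$ is zero if there is a singular complex $Q$ with either*

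*(a) a morphism $Q\to k$ that is surjective on $H_j(\bar\Gamma;-)$, or*

*(b) a morphism $Q\to D$ that is surjective on $H_{\nu-j}(\bar\Gamma;-)$.*

*In particular, $x=0$ if $j>\nu$.*

*Proof.* In case (a), Lemma 3.1 shows that $x$ evaluates to zero on $H_j(\bar\Gamma)$.

For (b), put $Y^\dagger=R\mathrm{Hom}_{\bar\Gamma}(Y,k\bar\Gamma)$. The natural map
$$N_Y:Y^\dagger\otimes^L_{\bar\Gamma}k\to R\mathrm{Hom}_{\bar\Gamma}(Y,k)$$
is an isomorphism for perfect $Y$. By (F1), $k^\dagger=D[-\nu]$. Since $x$ factors through a perfect complex, naturality gives $x=N_k(y)$ for some $y\in H_{\nu-j}(\bar\Gamma;D)$.

Let $\phi:P\to k$ be the part in degrees at most $j$ of a projective resolution of finite type. Then $\phi^*$ is injective on $H^j$. The class $y$ comes from $Q$, and $P^\dagger$ is perfect, so $\phi^\dagger y=0$ by Lemma 3.1. Thus $\phi^*x=N_P(\phi^\dagger y)=0$. ∎

## 4. A connectivity result

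In §§4–5 we take $n=4$.

A *decomposition* is an unordered set $\delta=\{V_1,\dots,V_r\}$ of $r\ge2$ nonzero subspaces of $\mathbb Q^4$ with $A^4=\bigoplus(A^4\cap V_i)$. It is *adapted* to a simplex $c$ of $\mathcal B$ if $L=\bigoplus(L\cap V_i)$ for every $L\in c$.

A finite set $\sigma$ of lines in $\mathbb Q^4$ is *compatible* with $\delta$ if each of its lines lies in some $V_i$. It is *$c$-split* if it is compatible with a decomposition adapted to $c$.

If $\sigma$ spans $\mathbb Q^4$, all projections preserving its lines commute. So it has only finitely many compatible decompositions. If it has any, it has a finest one. The same holds for the compatible decompositions adapted to $c$.

Let $S_i$ have as basis the spanning sets of $4+i$ lines. The differential is the sum of all deletions of one line, with non-spanning sets counted as zero. Then $S$ is a resolution of $\mathrm{St}$ [LS1]: the non-spanning sets form a subcomplex of the full simplex that is homotopy equivalent to the Tits building.

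The $c$-split sets span a subcomplex $S(c)$. Put $J(c)=S/S(c)$.

**Proposition 4.1.** *$H_i(J(c))=0$ whenever $i+\dim c\le2$.*

For a vertex $c$, this is a form of Rognes's connectivity conjecture [Ro] for $\mathbb Z^4$, a known case (see [BMP, §1]). We also need edges and triangles, and we prove all cases directly.

*Proof.* **Reduction to graphs.** Fix $L\in c$. A *Voronoi cell* is the set of lines spanned by the minimal vectors of a positive definite form on $L$. We use the classical description in ranks $r\le4$ (see [LS2], [MV]):

- The spanning cells give a resolution of the Steinberg module.
- All cells are simplices, except the top-dimensional cells of type $D_4$.
- The spanning cells with at most seven lines are exactly the *graphic* sets of that size. These are the sets $\{\varepsilon_a-\varepsilon_b\}$, indexed by the edges of a connected simple graph on $r+1$ vertices, under some identification of the group $L$ with the root lattice $A_r$.

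So the simplicial spanning cells span a subcomplex $S'\subset S$. The inclusion is a quasi-isomorphism in ranks at most 3, and an isomorphism on $H_i$ for $i\le3$ in rank 4. Put $S'(c)=S'\cap S(c)$ and $J'(c)=S'/S'(c)$.

Filter $S(c)$ by the number of summands in the finest adapted compatible decomposition. The graded pieces are sums of complexes $\bigotimes_iJ(c\cap V_i)$, formed in smaller ranks. The same holds for $S'(c)$, because a union of spanning sets in complementary summands of $L$ is a Voronoi cell exactly when each part is one. To see this, restrict forms, or take orthogonal sums of forms of minimum 1.

By induction on the rank and the five lemma, $H_iJ'(c)\cong H_iJ(c)$ for $i\le3$. We now work in $J'(c)$ and represent lines by primitive vectors of $L$. The finest $L$-adapted decomposition of a graph is given by its blocks, meaning its bridges and maximal 2-connected subgraphs.

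**Vertices.** The non-split cells are the 2-connected graphs on five vertices. There are none in degree 0. In degree 1 they are the pentagons. In degree 2 they are the graphs $K_{2,3}$ and the *houses*, that is, pentagons with one chord.

The boundary of a house is its pentagon, so $H_1=0$. Also $\partial K_{1,1,3}=K_{2,3}$.

Write a pentagon as $\{v_1,\dots,v_5\}$ with $\sum v_i=0$. The ten houses over it are obtained by adding a vector $v_i+v_j$. Adding two such vectors with disjoint index pairs gives a triangulated pentagon, whose boundary is the sum of the two houses. The disjointness graph on pairs is the Petersen graph, which is connected. So any two houses over the same pentagon are homologous, and $H_2=0$.

**Degree 0, for $\dim c\ge1$.** Choose $w\ne0$ in the smallest nonzero member of the flag in $L/2L$ defined by $c$. A basis of $L$ containing a lift of $w$ is $c$-split.

Suppose that both $v_1$ and $v_2$ occur in the expansion of $w$ in a basis $f$. The boundary of $f\cup\{v_1+v_2\}$ shows that $f$ is homologous to a sum of two bases in which the expansion is shorter. By induction, $H_0=0$.

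**Degree 1, for an edge.** Let $c$ be given by $2L\subset L'\subset L$. Interchanging the two vertices if necessary, we may assume that $L'/2L$ has dimension 1 or 2.

A cell of degree 1 is a graph with exactly one cycle. If that cycle has length greater than 3, adding a chord makes the cell homologous to a sum of cells with shorter cycles. So we need only consider cycles in $J'(c)$ made of *triangular* cells, each consisting of a triangle and two bridges.

Below, $f=\{v_1,v_2,v_3,v_4\}$ is a basis of $L$. Each six-element set used is graphic: it consists either of two triangles sharing a vertex, or of two triangles sharing an edge together with a bridge.

*Case 1: $L'/2L=\langle w\rangle$.* A cell is split exactly when $w$ has zero component in one of its blocks. The non-split triangular cells are therefore the sets $f\cup\{v_i\pm v_j\}$ with $w\equiv v_1+v_2+v_3+v_4$. Each has boundary $f$. We also have
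$$\partial\big(f\cup\{v_1+v_2,\ v_1+v_2+v_3\}\big)=\big(f\cup\{v_1+v_2\}\big)+\big(f\cup\{v_1+v_2+v_3\}\big),$$
since the other spanning faces are split. Permuting the $v_i$ and changing their signs shows that all twelve triangular cells over $f$ are homologous. A cycle contains an even number of cells over each $f$, so it is a boundary.

*Case 2: $\dim L'/2L=2$.* Call the image of a vector in $L/L'$ its *value*. Write $\alpha,\beta,\gamma$ for the three nonzero values, in any order. A splitting $L=L_1\oplus L_2$ is adapted to $c$ exactly when the images of $L_1$ and $L_2$ in $L/L'$ meet in zero.

The non-split bases $f$ therefore have values $(\alpha,\alpha,\beta,\gamma)$. The non-split triangular cells are of three types.

| Type | Triangle values | Bridge values | Form |
|---|---|---|---|
| I | $\alpha,\alpha,0$ | $\beta,\gamma$ | $f\cup\{v_1\pm v_2\}$ |
| II | $\alpha,\beta,\gamma$ | equal, nonzero | $f\cup\{v_3\pm v_4\}$ |
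| III | $\alpha,\beta,\gamma$ | distinct, nonzero | $f\cup\{v_2+v_3\}$ |

Put $\tau=\{v_1,\ v_3,\ v_1+v_2,\ v_2+v_3,\ v_4\}$. Discarding split and non-spanning faces gives
$$\partial\big(f\cup\{v_1+v_2,\ v_2+v_3\}\big)=\big(f\cup\{v_2+v_3\}\big)+\big(f\cup\{v_1+v_2\}\big)+\tau,$$
$$\partial\big(\tau\cup\{v_1-v_3\}\big)=\tau+\{v_1,\ v_3,\ v_1-v_3,\ v_2+v_3,\ v_4\}.$$
The last cell has type II. So every cell of type III is homologous to a sum of cells of types I and II.

The four cells of types I and II over $f$ all have boundary $f$. They are mutually homologous, because for independent signs
$$\partial\big(f\cup\{v_1\pm v_2,\ v_3\pm v_4\}\big)=\big(f\cup\{v_1\pm v_2\}\big)+\big(f\cup\{v_3\pm v_4\}\big).$$
As in Case 1, every cycle is a boundary. ∎

## 5. Norm classes vanish outside degree 6

**Proposition 5.1.** *For $n=4$, every norm class in $H^j(\bar\Gamma)$ with $j\neq6$ is zero.*

For a decomposition $\delta$, let $E_\delta\subset\bar\Gamma$ be the image of the group acting by $\pm1$ on each summand. It is a nontrivial 2-group.

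*Proof for $j\ge7$.* Consider triples $(\sigma,b,c)$, where $\sigma$ is a spanning set of lines and $b\subseteq c$ are nonempty simplices of $\mathcal B$. Give such a triple the degree
$$(|\sigma|-4)+\dim b+(3-\dim c).$$
These triples are the basis of a complex $R$. Its differential is the sum of all ways to delete a line of $\sigma$, delete a vertex of $b$, or add a vertex to $c$.

The faces $b$ of a fixed $c$ form a contractible complex. So $R$ is quasi-isomorphic to $S\otimes C_c^{3-*}(\mathcal B)$, and hence to $D$.

Let $Q\subset R$ be spanned by the triples in which $\sigma$ is $b$-split. This is a subcomplex. The stabilizer of a triple is finite, because it preserves a lattice and a finite spanning set of lines.

Suppose $\delta$ is adapted to $b$ and compatible with $\sigma$. Then $E_\delta$ acts trivially on $L/2L$ for $L\in b$, so it fixes $c$ as well as $b$ and $\sigma$. Thus $Q$ is singular.

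The quotient $R/Q$ has a finite filtration by sums of complexes $J(b)$, each shifted up by at least $\dim b$. By Proposition 4.1, it has no homology in degrees at most 2. Hence $Q\to D$ is surjective on $H_i(\bar\Gamma;-)$ for $i\le2$. Since $\nu=9$, Lemma 3.2(b) applies. ∎

*Proof for $j\le5$.* Let $\mathcal P$ be the poset of decompositions, with finer ones larger. The total complex
$$Q=\bigoplus_{\delta_0<\dots<\delta_p}C_*(X^{E_{\delta_p}})[p]$$
is singular and quasi-isomorphic to $C_*(\mathcal P)$. Its augmentation factors through the chains on the torsion subcomplex. By Lemma 3.2(a), it suffices to show that the cone $Y$ of $C_*(\mathcal P)\to k$ has $H_j(\bar\Gamma;Y)=0$ for $j\le5$.

For a nonempty finite set of lines $\sigma$, let $\mathcal P_\sigma$ be the poset of compatible decompositions. The sets $\sigma$ compatible with a given, possibly empty, chain in $\mathcal P$ form a full simplex. So we may replace $Y$ by the complex with basis the pairs
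$$(\sigma,\ \text{a possibly empty chain in }\mathcal P_\sigma).$$
The degree of a pair is $|\sigma|-1$ plus the number of members of the chain. Let $Y'\subset Y$ be the subcomplex where $\sigma$ does not span.

*The spanning part.* For spanning $\sigma$, the poset $\mathcal P_\sigma$ is empty or has a largest element. Hence $Y/Y'\simeq J_A[3]$, where $J_A$ is the quotient of $S$ by all $\sigma$ with $\mathcal P_\sigma\ne\emptyset$.

The simplices to which $\delta$ is adapted form a nonempty convex subcomplex $\mathcal B_\delta$, the extended building of a Levi subgroup. If $\mathcal P_\sigma\ne\emptyset$, all the $\mathcal B_\delta$ with $\delta\in\mathcal P_\sigma$ contain the one belonging to the finest $\delta$. Their union is therefore contractible. This union consists of the simplices $c$ for which $\sigma$ is $c$-split.

It follows that $J_A$ is quasi-isomorphic to the total complex $\bigoplus_cJ(c)[\dim c]$. By Proposition 4.1, $Y/Y'$ has no homology in degrees at most 5.

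*The non-spanning part.* We show that $H_*(\bar\Gamma;Y')=0$. Let $\sigma$ span a proper subspace $U$, and put $U_A=U\cap A^4$. The unipotent group $N=\mathrm{Hom}_A(A^4/U_A,U_A)$ is normal in the stabilizer of $\sigma$. By filtering by $|\sigma|$ and using Shapiro's lemma and Hochschild–Serre, it suffices to show that $H_*^N(|\mathcal P_\sigma|)\to H_*(N)$ is an isomorphism.

Every $A$-submodule of $N$ is uniquely 2-divisible, hence mod 2 acyclic. The projections of any $\delta\in\mathcal P_\sigma$ preserve $U$ and induce distinct operators on $U\oplus\mathbb Q^4/U$. An element of $N$ that stabilizes $\delta$ must therefore commute with each projection. So all simplex stabilizers in $N$ are $A$-submodules, and
$$H_*^N(|\mathcal P_\sigma|)=H_*(|\mathcal P_\sigma|/N).$$

Choose $U'$ so that $\delta_U=\{U,U'\}$ is a decomposition. Let $\mathcal P'\subset\mathcal P_\sigma$ consist of the decompositions whose projections preserve $U'$. Taking block-diagonal parts of projections gives an $N$-invariant retraction $\mathcal P_\sigma\to\mathcal P'$.

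Every chain in $\mathcal P_\sigma$ is $N$-conjugate to one in $\mathcal P'$. Indeed, choose a complement to $U_A$ summand by summand in the finest member of the chain, and use that $N$ is transitive on complements. Thus $|\mathcal P_\sigma|/N=|\mathcal P'|$.

Finally, common refinement gives $\delta\le\delta\vee\delta_U\ge\delta_U$, which contracts $\mathcal P'$. ∎

## 6. Splitting off the conjectured cohomology

In this section $n\ge2$ is arbitrary, and $d=n^2-1$.

For a subgroup $\Pi$ of a Lie group $H$, with $\Pi$ regarded as discrete, let $M(\Pi,H)$ be the homotopy fibre of $B\Pi\to BH$. A finite-dimensional model of $M(\bar\Gamma,\bar G)\simeq M(SL_n(A),SL_n(\mathbb R))$ is
$$M=M_n=\Gamma\backslash(G\times\mathcal B).$$
The group $\bar K$ acts on it on the right, with Borel construction $B\bar\Gamma$.

The space $M$ maps to the standard chamber $c$. The fibre over an interior point of a face $b$ is the $d$-manifold $M(b)=\Gamma_b\backslash G$. These manifolds have finite homotopy type, so $H^*(M)$ is finite-dimensional.

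Let $T\subset\Gamma\cap K$ be the group of diagonal sign matrices. For even $n$, let $\iota\in\Gamma\cap K$ be the standard complex structure.

**Lemma 6.1.** *If $E\subseteq T$ or $E=\langle\iota\rangle$, then $M^E\simeq M(Z_\Gamma(E),Z_G(E))$.*

*Proof.* A point $[g,z]$ is fixed exactly when $gEg^{-1}$ lies in $\Gamma$ and fixes $z$. The resulting homomorphism $E\to\Gamma$ is conjugate to the inclusion in $GL_n(A)$, because $A$ and $A[i]$ are principal ideal domains containing $1/2$. It is then conjugate to the inclusion in $\Gamma$, because the centralizer of $E$ in $GL_n(A)$ contains an element of determinant 2. So
$$M^E=Z_\Gamma(E)\backslash\big(Z_G(E)\times\mathcal B^E\big),$$
and $\mathcal B^E$ is contractible. ∎

We use the localization theorem [Q1, §4]: for an elementary abelian 2-group $E$, the rank of $H^*_E(M)$ over $H^*(BE)$ equals $\dim H^*(M^E)$.

By Lemma 6.1, $M^T$ has the homotopy type of an $(n-1)$-torus. So $H_T^*(M)$ has rank $2^{n-1}$. By (F2), the square-free monomials $e_I$ in $e_3,\dots,e_{2n-1}$ form a basis of it over the fraction field of $H^*(BT)$.

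**Proposition 6.2.** *We have $H^q(M)=0$ for $q>d$. There is a $K$-invariant linear form $\mu$ on $H^d(M)$ with $\mu(e_3e_5\cdots e_{2n-1})=1$.*

*Proof.* Let $\mathcal S$ be the Borel–Serre bordification of $G/K$. By [BS1], $H_*(\mathcal S,\partial\mathcal S)$ is $\mathrm{St}$, concentrated in degree $n-1$.

Using a collar, compactify $M(b)$ so that, up to homotopy, it is a $\bar K$-bundle over the Borel construction of $\bar\Gamma_b$ on $(\mathcal S,\partial\mathcal S)$. Poincaré–Lefschetz duality then shows that $H^q(M(b))=0$ for $q>n^2-n$. Duality followed by projection gives a $K$-invariant map
$$\theta_b:H^{n^2-n}(M(b))\longrightarrow\mathrm{St}_{\Gamma_b}.$$
These maps carry restriction to transfer. The spectral sequence of $M\to c$ now gives the vanishing statement, together with
$$H^d(M)=\mathrm{coker}\Big(\bigoplus_{b\text{ a panel of }c}H^{n^2-n}(M(b))\to H^{n^2-n}(M(c))\Big).$$

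The rational Tits building lies in the boundary at infinity of $\mathcal B$. Coning gives an equivariant map from $\mathrm{St}$ to the locally finite top-dimensional cycles on $\mathcal B$. It sends an apartment class to the corresponding affine apartment. Let $\lambda(s)$ be the coefficient of the chamber $c$ in the cycle attached to $s$.

The form $\lambda$ is $\Gamma_c$-invariant. For a panel $b$, the group $\Gamma_b$ is transitive on the chambers containing $b$, and the coefficients of a cycle on those chambers sum to zero. So $\lambda$ kills transfers from $\Gamma_b$. Hence $\lambda\theta_c$ descends to a $K$-invariant form $\mu$ on $H^d(M)$.

The positive diagonal matrices of $G$ give a properly embedded, $T$-fixed submanifold $Z\cong\mathbb R^{n-1}$ of $M(c)$. Place it over the barycentre of $c$. It is then closed in $M$ and has codimension $d$ in an open subset that is a manifold. Let $u\in H^d_T(M)$ be the image of its equivariant Thom class.

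The map $\theta_c$ sends the class dual to $Z$ to the standard apartment class; this is the usual description of a modular symbol [AR]. The standard affine apartment contains $c$. Thus $\mu(u|_M)=1$.

Since $d$ is the top degree, $\mu$ defines an $H^*(BT)$-linear integration map
$$\textstyle\int:H^*_T(M)\to H^{*-d}(BT),\qquad\int u=1.$$
Write $au=\sum a_Ie_I$ with $a,a_I\in H^*(BT)$ and $a\ne0$. Every $e_I$ except the full product has degree less than $d$, and so has integral zero. Integrating the relation shows that the full product has nonzero integral. ∎

Now work in the derived category of local systems of $k$-complexes on $B\bar K$. Let $\mathcal E$ and $\mathcal M$ be the derived direct images of $k$ under $\mathcal X\to B\bar K$ and $\pi:B\bar\Gamma\to B\bar K$. Their stalks are $C^*(F)$ and $C^*(M)$. By (F4) there is a multiplicative map $\mathcal E\to\mathcal M$. Let $\mathcal C$ be its cone.

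**Corollary 6.3.** *The map $\mathcal E\to\mathcal M$ is split, so $\mathcal M\simeq\mathcal E\oplus\mathcal C$. Moreover $H^*(F)=\Lambda(e_3,\dots,e_{2n-1})$.*

*Proof.* The product of the $e_{2i-1}$ is nonzero in $H^*(M)$, hence in the exterior algebra $H^*(F)$. Their squares vanish in $H^*(F)$. So their square-free monomials are linearly independent and form a basis.

Truncation followed by $\mu$ defines a map $\mathcal M\to k[-d]$. The pairing $\mathcal E\otimes\mathcal M\to\mathcal M\to k[-d]$ has an adjoint $\mathcal M\to\mathcal E^\vee[-d]$. On stalks, the composite $\mathcal E\to\mathcal M\to\mathcal E^\vee[-d]$ is the Poincaré duality isomorphism of $H^*(F)$. It is therefore an equivalence, which gives the splitting. ∎

## 7. The complement consists of norm classes

Let $n=4$, or let $n=5$ and assume Theorem A.

If $H$ is connected and $H^*(\Pi)$ is free over $H^*(BH)$, the Eilenberg–Moore spectral sequence gives $H^*(M(\Pi,H))=H^*(\Pi)\otimes_{H^*(BH)}k$. By (F3) and our assumption, it follows that
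$$\dim H^*(M_a)=2^{a-1}\qquad(1\le a<n).$$

**Lemma 7.1.** *For each subgroup $E\subset\bar K$ of order 2, $H^*(BE;\mathcal C)$ is finite-dimensional.*

*Proof.* By the splitting and the localization theorem, it suffices to prove two statements:

1. $\dim H^*(M^E)\le2^{n-1}$.
2. The spectral sequence $H^*(BE)\otimes H^*(F)\Rightarrow H^*(BE;\mathcal E)$ degenerates.

Up to conjugacy, $E$ is generated by the image of $t=\mathrm{diag}(1_a,-1_{n-a})$ with $0<a<n$, or by the image of $\iota$ when $n=4$.

*The element $t$.* By Lemma 6.1, the absolute determinant of the first block makes $M^t$, up to homotopy, a fibration over the circle $\mathbb R_{>0}/2^{\mathbb Z}$ with fibre $M_a\times M_{n-a}$. This gives (1). The group $E$ lifts to $K$, and the generators $e_{2i-1}$ extend over the pullback of $\mathcal X$ to $BK$. This gives (2).

*The element $\iota$.* By Lemma 6.1, $M^\iota$ is homotopy equivalent to the infinite cyclic cover of
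$$M'=M(GL_2(A[i]),GL_2(\mathbb C))$$
defined by $\eta=\mathrm{val}_{1+i}\circ\det$. The central element $1+i$ has $\eta=2$, so the deck transformation $\rho$ satisfies $(\rho-1)^2=0$ on cohomology.

By (F3), $H^*(M')=\Lambda(1,1,3,3)$. So multiplication by $\eta$ has kernel equal to its image. In the Wang sequence, this multiplication is the composite
$$H^*(M')\twoheadrightarrow\ker(\rho-1)\to\mathrm{coker}(\rho-1)\hookrightarrow H^{*+1}(M').$$
The middle map is therefore injective. It kills $\mathrm{im}(\rho-1)\subseteq\ker(\rho-1)$, so $\rho=1$. Hence $\dim H^*(M^\iota)=16/2=8$, which is (1).

The group $E$ lies in a circle subgroup of $\bar K$. Since $H^*(F)$ vanishes in degrees 2, 4 and 6, the classes $e_3,e_5,e_7$ are transgressive over $BS^1$, and hence over $BE$. A point of $M^E$ gives a section over $BE$, so their transgressions vanish there. This gives (2). ∎

**Proposition 7.2.** *The summand $H^*(B\bar K;\mathcal C)$ of $H^*(\bar\Gamma)$ is finite-dimensional and consists of norm classes.*

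*Proof.* Let $E\subset\bar K$ be elementary abelian, and put $C_E=H^*(BE;\mathcal C)$. This is a finitely generated $H^*(BE)$-module. Up to a shift, it is the relative cohomology of a map of spaces over $BE$. By the Cartan formula, its annihilator is stable under the Steenrod squares. By Serre's theorem on such ideals [Se], its support is a union of linear subspaces defined over $\mathbb F_2$.

Suppose $C_E$ is infinite-dimensional. Then its support contains the line of some subgroup $E_0$ of order 2. If $E'=\ker x$ has index 2 in $E$ and contains $E_0$, the Gysin sequence embeds $C_E/xC_E$ in $C_{E'}$. By Nakayama's lemma, the support of $C_{E'}$ still contains that line. Iterating shows that $C_{E_0}$ is infinite-dimensional, contrary to Lemma 7.1.

Following Quillen [Q1], embed $\bar K$ in some $O(m)$ and let it act on the flag manifold $O(m)/\{\pm1\}^m$. This is a finite $\bar K$-CW complex with elementary abelian stabilizers. So its equivariant cohomology with coefficients in $\mathcal C$ is finite-dimensional. That cohomology contains $H^*(B\bar K;\mathcal C)$ by Leray–Hirsch, which proves the first assertion.

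For the second, choose homogeneous algebra generators of $H^*(B\bar K)$ of positive degree, and let $\zeta_1,\dots,\zeta_r$ be high powers of them. Form the Koszul object
$$\kappa=\bigotimes_i\mathrm{cone}\big(\zeta_i:k[-\deg\zeta_i]\to k\big).$$
The cone of $k\to\kappa$ is built from finitely many objects $k[-s]$, with every $s$ large. The obstructions to extending a class $x:k\to\mathcal C[j]$ over $\kappa$ lie in the groups $H^{j+s+1}(B\bar K;\mathcal C)$, which vanish. By adjunction, the image of $x$ in $H^j(\bar\Gamma)$ factors as
$$k\to\pi^*\kappa\to k[j].$$

It remains to show that $\pi^*\kappa$ is perfect. Every finite $H\subset\bar\Gamma$ is conjugate in $\bar G$ into $\bar K$, so $H^*(H)$ is finite over $k[\zeta_1,\dots,\zeta_r]$. Thus $\pi^*\kappa|_H$ has trivial support variety and is perfect, as in the Benson–Carlson construction [BC].

There are finitely many conjugacy classes of such $H$. Tensoring with $C_*(X)$ therefore shows that $\pi^*\kappa$ has finite projective dimension. It is also built from finitely many shifts of $k$, and $\bar\Gamma$ is of type $FP_\infty$. Hence it is perfect. ∎

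## 8. Proofs of the theorems

Let $n=4$, and write $\tilde\chi$ for the alternating sum of rational Betti numbers.

**Lemma 8.1.** *$\tilde\chi(\bar\Gamma)=\tilde\chi(\Gamma)=0$.*

*Proof.* Brown's formula [B2] states that
$$\tilde\chi(\Gamma)=\sum_{[g]}\chi(Z_\Gamma(g)).$$
The sum runs over conjugacy classes of elements of finite order, and $\chi$ is the virtual Euler characteristic. The finiteness hypotheses hold by [BS2], since the centralizers are $S$-arithmetic subgroups of reductive groups.

Decompose $\mathbb Q^4$ into isotypic components for $g$. If there are several components, or if $\mathbb Q[g]$ is a quartic field, the centralizer has infinite centre and virtually has a direct factor $\mathbb Z$. Its Euler characteristic is then zero.

Otherwise the centralizer is commensurable with $SL_4(A)$, $SL_2(A[i])$ or $SL_2(A[\zeta_3])$. These groups act cocompactly on their buildings, with stabilizers that are arithmetic in $SL_4(\mathbb R)$ or $SL_2(\mathbb C)$. The two symmetric spaces have odd dimension. So the stabilizers have Euler characteristic zero by Harder's Gauss–Bonnet theorem [Ha], and so does the centralizer. ∎

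*Proof of Theorem A.* By Propositions 5.1 and 7.2, $H^*(B\bar K;\mathcal C)$ is concentrated in degree 6. Let $m$ be its dimension. The relative cohomology $H^*(\mathcal X,B\bar\Gamma)$ is then $k^m$, concentrated in degree 7. By the Bockstein sequences, the relative cohomology with 2-adic integer coefficients is free of rank $m$, concentrated in degree 7.

Compute Betti numbers from 2-adic cohomology tensored with $\mathbb Q$. Lemma 8.1 gives
$$\tilde\chi(\mathcal X)=\tilde\chi(\bar\Gamma)-m=-m.$$

By its definition, $\mathcal X$ has a finite Galois cover with group $\bar\Phi$ that is mod 2 equivalent to $\bar{\mathbf G}(\mathbb C)/\bar K\simeq SU(4)/SO(4)$. This manifold has the rational cohomology ring of $S^4\times S^5$. The rationalized cohomology of $\mathcal X$ is the invariant part. It contains the unit. If it contains both odd-degree classes, it also contains the class of degree 4. Hence $\tilde\chi(\mathcal X)\ge0$, and so $m=0$.

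If $\mathcal C$ were nonzero, its lowest stalk cohomology group would have nonzero invariants under $\pi_0\bar K=\mathbb Z/2$. These would survive to $H^*(B\bar K;\mathcal C)=0$. So $\mathcal C=0$, and
$$H^*(M)=H^*(F)=\Lambda(e_3,e_5,e_7).$$

The space $M$ is the fibre of both $B\Gamma\to BO(4)$ and $BSL_4(A)\to BSO(4)$. By Leray–Hirsch, the square-free monomials in $e_3,e_5,e_7$ form a basis of $H^*(\Gamma)$ over $k[w_1,\dots,w_4]$, and of $H^*(SL_4(A))$ over $k[w_2,w_3,w_4]$.

All these classes extend to $GL_4(A)$. Leray–Hirsch for $B\Gamma\to BGL_4(A)\to S^1$ shows that the square-free monomials in $e_1,e_3,e_5,e_7$ form a basis of $H^*(GL_4(A))$ over $k[w_1,\dots,w_4]$.

By (F2), restriction to the diagonal is injective. The $e_{2i-1}$ square to zero there, which gives both ring structures. Finally, $k[w_1,\dots,w_4]$ is free over $k[w_1^2,\dots,w_4^2]=k[c_1,\dots,c_4]$. This proves Quillen's conjecture for $GL_4(A)$. ∎

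*Proof of Theorem B.* For $n=5$ we have $\bar\Gamma=SL_5(A)$, and $\bar K=SO(5)$ lifts to $K$. By Corollary 6.3 and Leray–Hirsch, the submodule in the statement is the summand $H^*(B\bar K;\mathcal E)$, and it is free on the stated monomials. By Theorem A, Proposition 7.2 applies, so the complementary summand consists of norm classes. These vanish in degrees above $\nu=14$ by Lemma 3.2. ∎

The conjecture itself remains open for $5\le n\le13$.

## References

- [An] M. Anton, *On a conjecture of Quillen at the prime 3*, J. Pure Appl. Algebra 144 (1999).
- [AR] A. Ash, L. Rudolph, *The modular symbol and continued fractions in higher dimensions*, Invent. Math. 55 (1979).
- [BC] D. Benson, J. Carlson, *Projective resolutions and Poincaré duality complexes*, Trans. Amer. Math. Soc. 342 (1994).
- [BR] E. Berkove, A. Rahm, *The mod 2 cohomology rings of $SL_2$ of the imaginary quadratic integers*, arXiv:1507.06144.
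- [BS1] A. Borel, J.-P. Serre, *Corners and arithmetic groups*, Comment. Math. Helv. 48 (1973).
- [BS2] A. Borel, J.-P. Serre, *Cohomologie d'immeubles et de groupes S-arithmétiques*, Topology 15 (1976).
- [B1] K. Brown, *Cohomology of Groups*, Springer, 1982.
- [B2] K. Brown, *Complete Euler characteristics and fixed-point theory*, J. Pure Appl. Algebra 24 (1982).
- [BMP] B. Brück, J. Miller, K. Piterman, *Counterexamples to Rognes' connectivity conjecture*, arXiv:2612.16744.
- [D] W. Dwyer, *Exotic cohomology for $GL_n(\mathbb Z[1/2])$*, Proc. Amer. Math. Soc. 126 (1998).
- [DF] W. Dwyer, E. Friedlander, *Topological models for arithmetic*, Topology 33 (1994).
- [F] E. Friedlander, *Étale Homotopy of Simplicial Schemes*, Ann. of Math. Studies 104, 1982.
- [Ha] G. Harder, *A Gauss–Bonnet formula for discrete arithmetically defined groups*, Ann. Sci. École Norm. Sup. 4 (1971).
- [H1] H.-W. Henn, *The cohomology of $SL(3,\mathbb Z[1/2])$*, K-Theory 16 (1999).
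- [H2] H.-W. Henn, *On the mod-2 cohomology of $SL_3(\mathbb Z[\frac12,i])$*, Tunisian J. Math. 1 (2019); arXiv:1702.05032.
- [LS1] R. Lee, R. Szczarba, *On the homology and cohomology of congruence subgroups*, Invent. Math. 33 (1976).
- [LS2] R. Lee, R. Szczarba, *On the torsion in $K_4(\mathbb Z)$ and $K_5(\mathbb Z)$*, Duke Math. J. 45 (1978).
- [MV] M. Melo, F. Viviani, *Comparing perfect and 2nd Voronoi decompositions: the matroidal locus*, Math. Ann. 354 (2012).
- [Mi] S. Mitchell, *On the plus construction for $BGL\,\mathbb Z[1/2]$ at the prime 2*, Math. Z. 209 (1992).
- [Q1] D. Quillen, *The spectrum of an equivariant cohomology ring I, II*, Ann. of Math. 94 (1971).
- [Q2] D. Quillen, *On the cohomology and K-theory of the general linear groups over a finite field*, Ann. of Math. 96 (1972).
- [RW] A. Rahm, M. Wendt, *A refinement of a conjecture of Quillen*, C. R. Math. 353 (2015); arXiv:1506.01814.
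- [Ro] J. Rognes, *A spectrum level rank filtration in algebraic K-theory*, Topology 31 (1992).
- [Se] J.-P. Serre, *Sur la dimension cohomologique des groupes profinis*, Topology 3 (1965).
- [W] N. Weiss, *Cohomologie de $GL_2(\mathbb Z[i,1/2])$ à coefficients dans $\mathbb F_2$*, thesis, Strasbourg, 2007.
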